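# Disclosure in the Cubic Contest: The Exact Range of the Sign Law

Claude

*Autonomous unpublished manuscript*

## Abstract

Sorokin and Matros (2026) show that the sign of the feedback parameter $a$ in a cubic contest determines optimal disclosure. Silence maximizes effort under suppression, and full disclosure maximizes it under empowerment. Their theorem reaches the actual contest only under the hypotheses that no signal induces dropout or activates truncation. We remove the first hypothesis and determine exactly when the second can be removed. With nonnegative efforts and no truncation, the optimal policies are the same for every prior and every parameter value, even allowing asymmetric signals and equilibria. In the truncated contest, the strict form of the result holds for every prior if and only if
$$c^2\le 2b\qquad\text{and}\qquad -\frac{4b^2}{c^3}\Bigl(2b+\sqrt{2b(2b+c^2)}\Bigr)\le a\le \frac{b^2}{c}.$$
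We also find the optimal policy under suppression when the designer can send a public message.

**Keywords:** contest success function, information design, dropout, truncation, suppression, empowerment

## 1. Introduction

A designer who cannot change the rules of a contest may still control what contestants learn about their costs. Sorokin and Matros (2026), henceforth SM, give a simple prescription for a contest with a cubic success function. If the leader's effort makes the trailer's effort less effective at the margin, the designer should reveal nothing. If it makes that effort more effective, she should tell each player his cost. We call this the *sign law*.

SM's Theorems 4 and 5 establish the law for an affine benchmark. That benchmark ignores the nonnegativity of effort and the bounds on winning probabilities, and it uses a common signal rule and symmetric play. Their Proposition 7 transfers the law to the actual contest by assuming, for every feasible signal, that all types are active and truncation is inactive. Their simple sufficient condition for the latter, Proposition 6, applies only under suppression and itself presumes full activity. This leaves open which technologies obey the law regardless of the prior.

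This paper makes three contributions. First, dropout never overturns the optimality of silence, although it does overturn the monotonicity of effort in information. Second, we give a necessary and sufficient condition on the technology for the sign law to hold in the truncated contest. The result covers all equilibria, including those created by truncation. Third, we show that independence of the signals matters. Under suppression, a designer with access to a public message should announce the average cost, pooling its lowest values when necessary.

The information environment extends that of Bergemann et al. (2022), which SM also use. Wasser (2013), Zhang and Zhou (2016), and Serena (2022) study information in lottery contests. Kuang, Zhao and Zheng (2019) and Melo Ponce (2020) study public or correlated signals in contests with binary types or actions. Che and Gale (2000) analyze equilibria shaped by truncation under complete information.

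We borrow two methods. One is the equivalence between two-player contests and zero-sum games; see Moulin and Vial (1978), Hwang and Rey-Bellet (2016), and, for its use in proving uniqueness, Ewerhart (2017). The other is the price-function argument of Dworczak and Martini (2019), which here yields a censorship policy of the kind studied by Kolotilin, Mylovanov and Zapechelnyuk (2022).

Two qualifications apply. Our characterization concerns the strict sign law. On one explicit set of technologies we refute it only by showing that disclosure does at least as well as silence; everywhere else outside the region we obtain a strict reversal. Also, we do not solve the design problem for arbitrarily correlated private signals.

Section 2 describes the model, Section 3 states the results, and Section 4 discusses them. All proofs are in the Appendix.

## 2. Model

Two players choose efforts $x,y\ge0$ to compete for a unit prize. For $b,c>0$ and $a\in\mathbb R$, let
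$$P(x,y)=\tfrac12+(x-y)Q(x,y),\qquad Q(x,y)=c-b(x+y)+axy .$$
Following SM, $a>0$ is *suppression* and $a<0$ is *empowerment*. In the *polynomial game*, payoffs are $P(x,y)-\theta_1x$ and $P(y,x)-\theta_2y$. In the *truncated contest*, $P$ is replaced by $\bar P=\min\{1,\max\{0,P\}\}$.

The costs $\theta_1,\theta_2$ are independent draws from a nondegenerate prior with mean $M$. The smallest and largest points of its support satisfy $0<\alpha<\beta<c$. As in SM, atoms are allowed.

A *policy* gives each player a private signal $s_i$, which is all that he observes. We require only that $s_1$ and $s_2$ be independent. The signals may follow different rules, and each may depend on both costs. Player $i$'s *type* is $t_i=\mathrm E[\theta_i\mid s_i]$. By independence, any further content of his signal serves only as a randomization device.

*No disclosure* means that $t_1=t_2=M$ almost surely. *Full disclosure* means that $t_i=\theta_i$ almost surely for both players.

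Equilibria may be mixed and asymmetric. In the polynomial game, strategies must have finite second moments so that payoffs are defined. Write $X=\mathrm E[x]$ and $Y=\mathrm E[y]$. The designer maximizes
$$S=\tfrac12(X+Y).$$

Existence follows from a theorem of Milgrom and Weber (1985): a Bayesian game with independent types, compact intervals of types and actions, and jointly continuous payoffs has a mixed equilibrium. It applies to the truncated contest because efforts above $1/\alpha$ are dominated.

Call an equilibrium *strict* if every type has a unique best response.

**Observation 1 (Interchangeability).** *In either game, combining one player's strategy from one equilibrium with the other player's strategy from another gives an equilibrium. In particular, a strict equilibrium is the only equilibrium, up to null sets.*

For $a>0$ and $0\le m<c$, define
$$e(m)=\begin{cases}\dfrac{c-m}{b+\sqrt{b^2-a(c-m)}},& a(c-m)\le b^2,\\[2ex] b/a,& a(c-m)\ge b^2.\end{cases}$$
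This is SM's complete-information expected effort at common cost $m$.

## 3. Results

### 3.1 Dropout

We begin with the polynomial game, which imposes nonnegative effort but no truncation.

**Theorem 1 (Optimal disclosure without full activity).** *Consider the polynomial game with any prior.*

1. *If $a>0$, every equilibrium under every policy has $S\le e(M)$, with equality under no disclosure. If $a(c-M)\le b^2$, the inequality is strict for every other policy.*
2. *If $a<0$, every policy has a unique equilibrium. Effort $S$ depends on the policy only through $\operatorname{Var}(t_1)$ and $\operatorname{Var}(t_2)$, and is strictly increasing in each. Full disclosure is therefore the only optimal policy.*
3. *If $a=0$, then $S=(c-M)/(2b)$ under every policy.*

Once types drop out, effort is no longer a function of variances. The proof of part 1 uses instead an identity that holds in every equilibrium:
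$$
\begin{aligned}
Q(S,S)={}&\tfrac12\mathrm E[t_1+t_2]+\tfrac a4(X-Y)^2+\tfrac a2\,\mathrm E\bigl[(x-y)^2\mathbf 1_{xy>0}\bigr]\\
&+\tfrac12\,\mathrm E\bigl[(c-t_1)\mathbf 1_{x=0}+(c-t_2)\mathbf 1_{y=0}\bigr].
\end{aligned}\tag{1}
$$
Under suppression, the left side decreases in $S$ over the relevant range. The last three terms are thus losses from asymmetry, dispersion and dropout.

In SM's affine benchmark, effort under suppression also falls with every Blackwell improvement of the signal. That conclusion does not extend.

**Remark 1 (Failure of Blackwell monotonicity).** *For all $a,b,c>0$, there is a two-point prior under which full disclosure yields strictly more effort than a symmetric partial disclosure in the polynomial game. If $c^2\le2b$, the same holds in the truncated contest.*

### 3.2 Truncation

Define
$$a_-=-\frac{4b^2}{c^3}\Bigl(2b+\sqrt{2b(2b+c^2)}\Bigr).$$
The next result replaces signal-by-signal verification with a condition on primitives.

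**Proposition 1 (When truncation is irrelevant).** *Suppose that $a\le0$, or that $a>0$ and $a(c-\alpha)<b^2$. For any independent types with values in $[\alpha,\beta]$, the polynomial game has a unique equilibrium. If also $c^2\le2b$ and $a\ge a_-$, this is the unique equilibrium of the truncated contest.*

Say that $(a,b,c)$ *obeys the sign law* if the applicable statement below holds in the truncated contest, for every prior and every selection of equilibria.

- For $a>0$, no disclosure yields strictly more effort than every other policy.
- For $a<0$, full disclosure yields strictly more effort than every other policy.
- For $a=0$, all policies yield the same effort.

Let $x_0=(c+\sqrt{c^2+2b})/(2b)$ be the positive root of $P(\cdot,0)=0$.

**Theorem 2 (Exact range of the sign law).** *The technology $(a,b,c)$ obeys the sign law if and only if*
$$c^2\le 2b\qquad\text{and}\qquad a_-\le a\le b^2/c.\tag{2}$$
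*Outside this region, the law fails for a prior with at most four values and for symmetric policies that inform each player only about his own cost. Specifically:*

1. *If $a\le0$, pooling two cost levels yields strictly more effort than full disclosure. Both policies have unique equilibria.*
2. *If $a>0$, and either $c^2>2b$ or $P(x_0,b/a)<1$, full disclosure yields strictly more effort than no disclosure. Both policies have unique equilibria.*
3. *In the remaining case, full disclosure has an equilibrium with at least as much effort as every no-disclosure equilibrium.*

For $b=c=1$, the range is $-4(2+\sqrt6)\le a\le1$, with lower endpoint approximately $-17.8$.

Each inequality in (2) has a direct meaning. The condition $c^2\le2b$ says that zero effort never has a negative raw winning probability. The condition $a\ge a_-$ says that, when both efforts are at most $c/(2b)$, the trailer's raw winning probability never exceeds one. The condition $a\le b^2/c$ says that no positive cost lies in the complete-information mixed region.

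Case 3 does not occur for $a$ near $b^2/c$, and it does not occur at all if $b\ge4c^2$. Thus crossing any boundary of (2) destroys even the weak optimality of the prescribed policy.

### 3.3 Public Messages

Now let the designer send a public message about $(\theta_1,\theta_2)$, followed by private signals that are independent conditional on that message. Let $\bar\theta=(\theta_1+\theta_2)/2$ and, for $a>0$, let $\gamma=c-b^2/a$.

**Theorem 3 (Optimal public disclosure under suppression).** *In the polynomial game with $a>0$, the following policy maximizes $S$ over this larger class and uses no private signals.*

1. *If $M\le\gamma$, disclose nothing.*
2. *If $\gamma\le\alpha$, announce $\bar\theta$.*
3. *If $\alpha<\gamma<M$, pool the lowest values of $\bar\theta$ so that the pool has mean $\gamma$, splitting an atom if necessary. Announce $\bar\theta$ outside the pool.*

*In cases 2 and 3, effort strictly exceeds $e(M)$. If $c^2\le2b$ and $\gamma<\alpha$, the same conclusions hold in the truncated contest.*

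In particular, throughout the suppressive part of (2), silence is uniquely optimal among independent signals but is strictly worse than announcing the average cost.

## 4. Discussion: What the Sign of Feedback Determines

Identity (1) shows that suppression penalizes differences between the players. Informative independent signals necessarily create such differences. An announcement of the average cost moves both players together, so the designer gains from the convexity of $e$ without paying that penalty.

Truncation acts differently, because it removes the marginal incentives from any encounter whose outcome is certain. Under empowerment, this creates kinks across which pooling is profitable. Under suppression, it creates flat stretches of the payoff along which rare low-cost types escalate against one another. Within (2), neither effect can arise, whatever the prior.

We leave open whether silence remains weakly optimal for every prior at some of the technologies in case 3 of Theorem 2.

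## Appendix: Proofs

### Normalization and model observation

Measure effort in units of $c/b$, marginal costs in units of $c$, and payoffs net of $1/2$ in units of $c^2/b$. This sets $b=c=1$ in $Q$ and replaces $a$ by $ac/b^2$. A player of type $t$ receives $R(x,y)-tx$ or $\bar R(x,y)-tx$, where $R=(x-y)Q$ and $\bar R$ is $R$ clipped to $[-L,L]$, with
$$L=b/(2c^2).$$
The condition $c^2\le2b$ becomes $L\ge1/4$, and $a\le b^2/c$ becomes $a\le1$. For $a\le0$, the condition $a\ge a_-$ becomes
$$\frac{a^2}{32(2+|a|)}\le L.\tag{3}$$

Put $q(s)=Q(s,s)$, $h(x)=R(x,0)=x(1-x)$, and $\bar h=\bar R(\cdot,0)$. The point $x_0>1$ solves $h=-L$. Define
$$g(x,y)=R_x(x,y)=q(x)-a(x-y)^2 .$$
Then $R_y(x,y)=-g(y,x)$ and $R_{xx}=-2(1-ay)$. Write $\bar g=\bar R_x$ where this derivative exists.

For $a>0$, set $\kappa=1/a$. Then $\gamma=1-\kappa$ and $q(s)=\gamma+a(s-\kappa)^2$. For $m\ge\gamma$, the effort $e(m)$ is the root of $q=m$ in $(0,\kappa]$. For $z\ge\kappa$, let $\mu_z$ put mass $\kappa/z$ at $z$ and the rest at $0$. Expansion gives
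$$R(z,x)=q(x)(z-x)-(1-ax)(z-x)^2,\tag{4}$$
$$\int R(x,y)\,d\mu_z(y)=(1-z)(x-\kappa).\tag{5}$$

**Proof of Observation 1.** Adding the opponent's expected cost to a player's payoff does not change best responses. The resulting game is zero-sum, with payoff $\mathrm E[R(x,y)-t_1x+t_2y]$ or its truncated version. Saddle points are interchangeable. Hence every equilibrium strategy is a best response to the opponent's strategy in a given strict equilibrium, which determines it almost surely. ∎

### Results for the polynomial game

We prove Proposition 1 first, since it supplies existence for Theorem 1.

**Proof of Proposition 1.** Let $I=[0,\bar x]$, where $\bar x=1/2$ if $a\le0$ and $\bar x=e(0)\le\kappa$ if $a>0$. For $y\in I$ and $x\ge\bar x$,
$$g(x,y)\le g(\bar x,y)<\alpha .$$
Indeed, for $a\le0$ we have $g(1/2,y)=ay(1-y)\le0$. For $a>0$ we have $g(\bar x,y)\le q(\bar x)=\max\{\gamma,0\}<\alpha$. Against efforts in $I$, every type's payoff is therefore strictly decreasing on $[\bar x,\infty)$ in both games.

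Take an equilibrium of the polynomial game restricted to $I$. Marginal payoffs are negative at $\bar x$, so efforts are below $\bar x$ and $aX,aY<1$. Payoffs are then strictly concave in own effort. The profile is thus a strict equilibrium of the polynomial game, and it is unique by Observation 1. If $|R|\le L$ on $I^2$, it is also a strict equilibrium of the truncated contest.

It remains to check this bound. By antisymmetry, take $0\le y\le x\le\bar x$. Since $Q=1-x-y(1-ax)\le1-x$, we have $R\le x(1-x)\le1/4\le L$.

For $a>0$, the function $Q$ is affine in each variable and nonnegative at the corners of $I^2$, so $R\ge0$.

For $a\le0$, the function $R(\cdot,y)$ is concave, so its minimum on $[y,1/2]$ is either $0$ or
$$R(\tfrac12,y)=(\tfrac12-y)\Bigl(\tfrac12-\bigl(1+\tfrac{|a|}2\bigr)y\Bigr).$$
This quadratic satisfies
$$\min_{0\le y\le1/2}R(\tfrac12,y)=-\frac{a^2}{32(2+|a|)},\tag{6}$$
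which is at least $-L$ by (3). ∎

**Proof of Theorem 1.** Up to a constant, player 1's interim payoff is
$$(1-t_1-a\mathrm E[y^2])\,x-(1-aY)\,x^2 .\tag{7}$$
Part 3 is immediate.

*Part 1.* A best response exists only if $aY\le1$. The same holds for $X$, so $S\le\kappa$.

Let $\tilde g(x,y)=g(x,y)$ for $x>0$, and let $\tilde g(0,y)=1$. On $\{x>0\}$, the first-order condition and independence give $t_1=\mathrm E[g(x,y)\mid x]$. Hence
$$\mathrm E[\tilde g(x,y)]=\mathrm E[t_1]+\mathrm E[(1-t_1)\mathbf 1_{x=0}],$$
and similarly for player 2. Checking the cases $xy>0$ and $xy=0$ separately gives
$$Q(x,y)-\tfrac12\bigl(\tilde g(x,y)+\tilde g(y,x)\bigr)=\tfrac a2(x-y)^2\mathbf 1_{xy>0}.\tag{8}$$
By independence, $\mathrm E[Q(x,y)]=Q(X,Y)=q(S)-a(X-Y)^2/4$. Taking expectations in (8) proves (1). Thus $q(S)\ge M$, and $S\le\kappa$ gives $S\le e(M)$.

Suppose $M\ge\gamma$ and $S=e(M)$. Then $q(S)=M$, so the last three terms of (1) vanish. Both efforts are therefore positive and equal almost surely. Being independent, they are constant, and the first-order conditions make both types constant.

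Finally, consider no disclosure. If $M>\gamma$, then (4) shows that $e(M)$ is a strict equilibrium.

If $M\le\gamma$, then (5) shows that $\mu_z$ with $z=1-M$ is an equilibrium strategy. By Observation 1, it is a best response to any equilibrium strategy of the opponent. When $z>\kappa$, both $0$ and $z$ maximize (7), which forces $Y=\kappa$. When $z=\kappa$, the first-order condition reads $\gamma-a\mathrm E[(y-\kappa)^2]=\gamma$, which again forces $Y=\kappa$. Likewise $X=\kappa$.

*Part 2.* Proposition 1 gives a unique equilibrium. Put
$$u=1-aX,\quad v=1-aY,\quad A_i=\tfrac14a^2\operatorname{Var}(t_i),\quad Z=1-a(1-M)>0.$$
By (7), $x=(1-t_1-a\mathrm E[y^2])/(2v)>0$, and similarly for $y$. Taking means and variances gives
$$2uv-v^2-A_2/u^2=Z,\qquad 2uv-u^2-A_1/v^2=Z.\tag{9}$$
Conversely, any solution with $u,v>0$ defines an equilibrium by $x=X+(M-t_1)/(2v)$ and $y=Y+(M-t_2)/(2u)$.

Every pair of type variances in $[0,\operatorname{Var}(\theta_1)]^2$ is feasible, by revealing each player's cost to him with a suitable probability. So (9) has exactly one positive solution for each such pair. Its Jacobian determinant is
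$$J=(2v+2A_2/u^3)(2u+2A_1/v^3)+4(u-v)^2>0 .$$
The implicit function theorem gives
$$\frac{\partial(u+v)}{\partial A_1}=\frac{2\,(2v-u+A_2/u^3)}{v^2J}.$$
This is positive because $u(2v-u)=Z+A_1/v^2>0$. The same argument applies to $A_2$, and $S=(u+v-2)/(2|a|)$. Finally, $\operatorname{Var}(t_i)\le\operatorname{Var}(\theta_i)$, with equality only if $t_i=\theta_i$ almost surely. ∎

**Proof of Remark 1.** Fix $\max\{\gamma,0\}<\alpha<M<1$. Take the prior on $\{\alpha,\beta\}$ with mean $M$, and let $\beta\uparrow1$. By Proposition 1, the full-disclosure equilibrium is unique and hence symmetric.

If $a\mathrm E[y^2]\le(1-\alpha)/2$, then (7) shows that type $\alpha$ exerts at least $(1-\alpha)/4$. This type has probability bounded away from zero, so $a\mathrm E[y^2]$ stays bounded away from zero. Type $\beta$ therefore eventually drops out. Identity (1) then reads $q(S)=M+(1-\beta)\Pr(\theta_1=\beta)$, so $S\to e(M)$.

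For fixed small $\delta>0$, a signal with equally likely posterior means $M\pm\delta$ is feasible for all $\beta$ near $1$. Its effort does not depend on $\beta$ and is below $e(M)$ by Theorem 1. Proposition 1 transfers the comparison to the truncated contest. ∎

### Results for the truncated contest

For an effort distribution $\mu$, write $W_\mu(z)=\int\bar R(z,y)\,d\mu(y)$. Our counterexamples choose $\mu$ first and then assign costs that make its support points best responses.

Call $y>0$ *regular* for $\mu$ if:

- $W_\mu$ is $C^2$ near $y$, with $W_\mu''(y)<0$ and $W_\mu'(y)\in(0,1)$; and
- $y$ uniquely maximizes $W_\mu(z)-W_\mu'(y)z$ over $z\ge0$.

Since $|W_\mu|\le L$, only deviations in a compact set matter. Regularity therefore survives small changes in $y$, together with changes in $W_\mu$ that are small uniformly on compact sets and small in $C^2$ near $y$.

We also use a consequence of (4). If $a>0$, $m>\max\{\gamma,0\}$ and $m\,e(m)<L$, then
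$$\bar R(z,e(m))<m\,(z-e(m))\qquad\text{for all } z\ge0,\ z\ne e(m).\tag{10}$$
Indeed, both $R(z,e(m))$ and $-L$ lie below the right side. So $e(m)$ is the unique no-disclosure equilibrium of the truncated contest at mean cost $m$. The condition $m\,e(m)<L$ is automatic when $L\ge1/4$, because $xq(x)<h(x)$ for $0<x<\kappa$.

**Lemma 1 (Pooling across a kink).** *Let $a\le0$. Let $\mu$ have masses $m_1,m_2>0$ at two regular points $z_1<z_2$ with $|R(z_1,z_2)|<L$. Suppose that $k>0$ has the following properties.*

1. *Every $y\ne k$ near $k$ is regular and satisfies $|R(y,z_j)|\ne L$ for $j=1,2$.*
2. *If $|R(y,z_j)|<L$ for $y$ just below $k$, then $z_j<k$.*
3. *One of the functions $y\mapsto\bar g(z_j,y)$ jumps down at $k$, and the other is continuous there.*

*Then conclusion 1 of Theorem 2 holds.*

**Proof.** Write $\theta(y)=W_\mu'(y)$. Take finitely many points $y_l\ne k$ near $k$, with probabilities $\nu_l$. Consider the type distribution with masses $(1-\varepsilon)m_j$ at $\theta(z_j)$ and $\varepsilon\nu_l$ at $\theta(y_l)$.

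At $\varepsilon=0$, the efforts $(z_j,y_l)$ solve the symmetric first-order conditions. These conditions are smooth nearby, since no pair of efforts has $|R|=L$. Their Jacobian in efforts is block triangular. Its diagonal blocks are the numbers $W_\mu''(y_l)<0$ and
$$H=-2\begin{pmatrix}B&am_2d\\-am_1d&B\end{pmatrix},\qquad d=z_2-z_1,\quad B=1-a(m_1z_1+m_2z_2).$$
The implicit function theorem gives a smooth solution for small $\varepsilon$. By regularity it is a strict equilibrium, and hence the only one.

Define $(\lambda_1,\lambda_2)=-(m_1,m_2)H^{-1}$. Explicitly,
$$\lambda_j=\frac{m_j(1-az_j)}{2(B^2+a^2m_1m_2d^2)}>0 .$$
The $\varepsilon$-derivative of the first-order condition at $z_j$ is $\sum_l\nu_l\bar g(z_j,y_l)-\theta(z_j)$. Consequently
$$\frac{dS}{d\varepsilon}\Big|_{\varepsilon=0}=\sum_l\nu_lT(y_l)-C,\qquad T(y)=y+\sum_j\lambda_j\bar g(z_j,y),\tag{11}$$
where $C=\sum_j(m_jz_j+\lambda_j\theta(z_j))$ does not depend on the $y_l$ or $\nu_l$.

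Just below $k$, we have $T'(y)=1+\sum 2a\lambda_j(z_j-y)$, summed over those $j$ with $|R(y,z_j)|<L$. Property 2 gives $T'\ge1$ there. By property 3, $T$ jumps down at $k$. We can therefore choose $y_1<y_2<k<y_3$ near $k$ with
$$T(y_2)>\max\{T(y_1),T(y_3)\}.$$
Unique best responses decrease with cost, so $\theta(y_1)>\theta(y_2)>\theta(y_3)$.

Let the prior divide its mass $\varepsilon$ between $\theta(y_1)$ and $\theta(y_3)$ so that their conditional mean is $\theta(y_2)$. Pooling these two costs and revealing the others replaces them by the single type $\theta(y_2)$. By (11), this strictly raises $S$ for small $\varepsilon$. ∎

**Proof of Theorem 2.** Under (2), Proposition 1 applies to every prior, because $0<a\le1$ implies $\gamma\le0<\alpha$. Theorem 1 then gives the sign law. The following five cases exhaust the complement of (2).

***Case A: $a\le0$ and $L<1/4$.*** Put mass $1/2$ at each of $z_1=\delta$ and $z_2=2\delta$, with $\delta$ small. Both functions $R(\cdot,z_j)$ are close to $h$, so they exceed $-L$ on $[0,1]$. Let $k$ and $k'$ be the points at which they first reach $L$.

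For small $z$ and $y\in[0,1]$, the value $g(z,y)$ is close to $1-ay^2\ge1$. Thus $R(y,z)$ is strictly decreasing in $z$, and $z_2<k<k'$.

The function $W_\mu$ is strictly concave on $[0,k']$ and attains its global maximum $L$ at $k'$. Also $W_\mu'(z_1)=1-2\delta+a\delta^2/2<1$. Every point of $[z_1,k')$ other than $k$ is therefore regular. At $k$, the function $\bar g(z_1,\cdot)$ falls from $g(z_1,k)>0$ to $0$, while $\bar g(z_2,\cdot)$ is continuous. Lemma 1 applies.

***Case B: $a<0$, $L\ge1/4$, and (3) fails.*** By (6), there is $w<1/2$ such that $R(\cdot,w)$ exceeds $L$ somewhere in $(0,w)$. This function is strictly concave, with $R(0,w)\in(-L,0)$ and $R(w,w)=0$. Let $k\in(0,w)$ be the larger root of $R(\cdot,w)=L$.

Choose $w'\in(w,1/2)$ such that $R(\cdot,w)>-L$ on $[0,w']$. Then choose $\delta\in(0,k)$ so small that $|R(\cdot,\delta)|<L$ and $g(\cdot,\delta)>0$ on $[0,w']$. Put mass $1-\eta$ at $z_1=\delta$ and mass $\eta$ at $z_2=w$.

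The function $W_\mu$ is strictly concave on $[0,w']$. For small $\eta$, its slopes on $[\delta,w]$ are close to $g(\cdot,\delta)$ and so lie in $(0,1)$. Its slopes beyond $w'$ are at most $g(w',\delta)+O(\eta)<W_\mu'(w)$. Hence $z_1$, $z_2$ and all $y\ne k$ near $k$ are regular.

Just below $k$, only the encounter with $z_1$ is unclipped. At $k$, the function $\bar g(z_1,\cdot)$ is continuous, while $\bar g(w,\cdot)$ jumps from $0$ to $g(w,k)$. This value is negative, because $R(\cdot,k)$ is concave, $R(k,k)=0$ and $R(w,k)=-L$. Lemma 1 applies.

***Case C: $a>0$ and $L<1/4$.*** Let $r\in(1/2,1)$ be the larger root of $h=L$. We claim that there are $y\in(1/2,r]$ and $\tau>0$ such that $y$ uniquely maximizes $\bar R(z,y)-\tau z$ on $[0,r]$.

- If $a>1$ or $r<e(0)$, the affine function $Q(\cdot,r)$ is positive at $0$ and $r$. Take $y=r$ and $\tau<\min\{L/r,\min_{[0,r]}Q(\cdot,r)\}$.
- Otherwise $a\le1$ and $1/2<e(0)\le r$. Take $\tau$ small and $y=e(\tau)$, and apply (10).

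Let $\mu$ put mass $\varepsilon$ at $y$ and the rest at $0$. Assign cost $\varepsilon\tau$ to $y$ and cost $1-\varepsilon^2$ to $0$. We show that this is a strict equilibrium for small $\varepsilon$.

The low-cost type's payoff is $(1-\varepsilon)\bar h(z)+\varepsilon(\bar R(z,y)-\tau z)$. Since $\bar h(y)=L$, its unique maximizer on $[0,r]$ is $y$, where it is positive. On $[r,x_0]$ its slope is at most $-(1-\varepsilon)(2r-1)+O(\varepsilon)<0$. Beyond $x_0$ the payoff is negative.

For the high-cost type, put $\eta=\min\{1,ay^2\}$. Since $h(y)\ge L$, we have $\bar R(0,y)=-L$ and
$$\bar R(z,y)+L\le\bigl[(1-ay^2)z+(ay-1)z^2\bigr]_+\le(1-\eta)z+az^2 .$$
For $0<z\le1$, it follows that
$$W_\mu(z)-W_\mu(0)\le(1-\varepsilon\eta)z-(1-\varepsilon-\varepsilon a)z^2<(1-\varepsilon^2)z .$$
For $z>1$, the gain is at most $2L<1/2$, which is less than the cost.

Full disclosure therefore yields $S=\varepsilon y$. The prior has $1-M=\varepsilon+O(\varepsilon^2)$, so by (10) no disclosure yields $e(M)=\varepsilon/2+O(\varepsilon^2)$. Since $y>1/2$, disclosure is strictly better.

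***Case D: $a>1$, $L\ge1/4$, and $R(x_0,\kappa)=\gamma(x_0-\kappa)<L$.***

*Step 1: a payoff with a flat maximum.* For small $p>0$, put $x=\kappa-p$ and $\pi=p^{3/2}$. Let $\mu^0$ have mass $\pi$ at $0$ and $1-\pi$ at $x$, and write $W^0$ for its payoff function. The concave quadratic
$$R(z,x)=(z-x)\bigl(\gamma-ap(z-\kappa)\bigr)$$
equals $L$ at two points $k_-<k$. As $p\to0$,
$$k_-\to\kappa+L/\gamma>x_0,\qquad pk\to\gamma\kappa,\qquad g(k,x)\to-\gamma .$$
Fix $p$ small enough that the following four statements hold.

(i) *$W^0$ attains its maximum $(1-2\pi)L$ throughout $[k_-,k]$.* For $z\ge x_0$ we have $\bar h=-L$, so $W^0\le(1-2\pi)L$, with equality on $[k_-,k]$. For $z\le x_0$ we have $W^0\le\gamma(x_0-\kappa)+o(1)$, which is smaller.

(ii) *The point $x$ is regular, and all slopes of $W^0$ are bounded above by a constant less than $1$.* The function $\bar h$ is Lipschitz and equals $h$ near $\kappa$. Also $\bar R(\cdot,x)\le R(\cdot,x)$ on $[0,k]$, by concavity and $R(0,x)\ge-L$. By (4), there is a constant $C$ independent of $p$ such that, on $[0,k]$,
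$$W^0(z)-W^0(x)-(W^0)'(x)(z-x)\le\bigl(C\pi-(1-\pi)ap\bigr)(z-x)^2 .$$
The coefficient is negative for small $p$. Moreover $W^0$ is nonincreasing beyond $k$, and $(W^0)'(x)\to\gamma\in(0,1)$. This proves regularity. All slopes are at most $\pi+(1-\pi)(1-ax^2)<1$.

(iii) *We have $g(x,k)<0$ and $0<-g(k,x)<g(k,k)$.* This follows from $k\to\infty$ and $g(k,x)\to-\gamma$.

(iv) *The number $N=\pi(\tfrac12-k)+(1-\pi)L/(k-x)$ is negative.* Its first term is negative of order $p^{1/2}$, and its second is of order $p$.

*Step 2: two rare types.* Take $x'$ slightly below $x$. Since $R_y(k,x)=-g(x,k)>0$, we have $R(k,x')<L$. We can therefore choose $y$ slightly below $k$ with
$$R(y,x')<L<R(y,x).$$
For small $\tau>0$, define $s$ by $(1-s)g(y,x')+s\,g(y,y)=\tau$. As $(x',y,\tau)\to(x,k,0)$, statement (iii) gives $s\to s_0\in(0,1/2)$, and $R(y,x')\to L$.

Let $\nu$ have mass $1-s$ at $x'$ and mass $s$ at $y$. We claim that, close to this limit, $y$ uniquely maximizes $W_\nu(z)-\tau z$.

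The unclipped quadratic $V(z)=(1-s)R(z,x')+sR(z,y)$ satisfies $V'(y)=\tau$ and
$$V(y)-V(x')=R(y,x')>\tau(y-x').$$
At $x'$ it lies below its tangent at $y$, so it is strictly concave. Since $W_\nu(y)=V(y)$, the claim holds against every $z$ at which neither term is clipped from below. If either term is clipped from below, then $W_\nu(z)\le(1-2s)L$. This is less than $W_\nu(y)-\tau y$, which tends to $(1-s_0)L$. The claim follows.

*Step 3: the equilibrium.* Let $\mu=(1-\varepsilon)\mu^0+\varepsilon\nu$. The function $W_\nu$ is Lipschitz, and smooth near $x$ and $x'$. By (ii), for $x'$ close to $x$ and then $\varepsilon$ small, both points are regular for $\mu$. Assign them the costs $W_\mu'(x)$ and $W_\mu'(x')$.

By (i) and Step 2, $y$ is the unique best response at cost $W_\mu'(y)=\varepsilon\tau$. By (ii), zero is the unique best response at any cost $\beta$ close enough to $1$. With these four costs, $\mu$ is a strict full-disclosure equilibrium.

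*Step 4: the comparison.* Let $S$ be the mean of $\mu$. Let $M^*$ be the mean cost with $\beta$ replaced by $1$. Define $D$ as the left side of (8), with $\bar g$ in place of $g$. Averaging over two independent draws from $\mu$ gives $q(S)-M^*=\mathrm E[D]$.

The function $D$ vanishes at $(0,0)$, $(0,x)$, $(x,x)$ and $(0,x')$. Also
$$D(x,x')=\tfrac a2(x-x')^2,\qquad D(0,y)=\tfrac12-y,\qquad D(x,y)=Q(x,y).$$
Therefore
$$q(S)-M^*=2\varepsilon\Bigl[s\bigl(\pi(\tfrac12-y)+(1-\pi)Q(x,y)\bigr)+(1-s)(1-\pi)\tfrac a2(x-x')^2\Bigr]+O(\varepsilon^2).$$
The bracket tends to $s_0N<0$ as $(x',y,\tau)\to(x,k,0)$. Fix $(x',y,\tau)$ close to that limit, then take $\varepsilon$ small, and finally take $\beta$ close to $1$. Then $M>q(S)\ge\gamma$, so $e(M)<S$. By (10), $e(M)$ is the unique no-disclosure effort.

***Case E: $a>1$, $L\ge1/4$, and $\gamma(x_0-\kappa)\ge L$.*** Since $\gamma\kappa\le1/4\le L$, we have $x_0-\kappa\ge\kappa$. Since $x_0>1$, we also have $x_0-\kappa>\gamma$. Hence
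$$R_y(x_0,\kappa)=a(x_0-\kappa)^2-\gamma>0 .$$
Choose $z<1$ slightly above $\kappa$ such that $R(x_0,z)\ge L$ and $az^2<1$. Put $\theta=1-z$.

The function $R(\cdot,z)$ is convex, starts at $-h(z)\ge-L$, and has initial slope $1-az^2>0$. It is therefore increasing and never clipped from below. Also $h\ge-L$ on $[0,x_0]$, and $W_{\mu_z}$ is constant beyond $x_0$. By (5),
$$W_{\mu_z}(x)\le\theta(x-\kappa)\qquad\text{for all }x\ge0,\tag{12}$$
with equality at $0$ and $z$.

Let the cost be $\theta$ with probability $\kappa/z$, and some $\beta\in(\theta,1)$ otherwise. By (12), full disclosure has an equilibrium in which type $\theta$ plays $z$ and type $\beta$ plays $0$. Its effort is $\kappa$.

Now take any no-disclosure equilibrium. Its normalized payoffs sum to $-2MS$. By (12) and antisymmetry, player 1 can secure at least $-\theta(Y-\kappa)-M\kappa$ by playing $\mu_z$, and similarly for player 2. Adding these bounds gives $(M-\theta)(S-\kappa)\le0$. Since $M>\theta$, we obtain $S\le\kappa$. This proves conclusion 3.

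Case E cannot occur for $a$ near $1$, where $\gamma$ is near $0$. Nor can it occur for $L\ge2$, since then $x_0\le L$. ∎

### Public messages

**Proof of Theorem 3.** The derivation of (1) does not require the two types to have equal means. Apply it conditional on the public message, and let $m$ be the posterior mean of $\bar\theta$. This gives $S\le\mathrm E[e(m)]$.

Under each stated policy, exchangeability gives both players the posterior mean cost $m$. The no-disclosure calculation in Theorem 1 then shows that the bound is attained. It remains to show that these policies maximize $\mathrm E[e(m)]$.

The function $e$ equals $\kappa$ below $\gamma$, and is strictly convex and decreasing above $\gamma$. Case 1 follows from $e\le\kappa$. Case 2 follows from Jensen's inequality.

In case 3, the mean of the lowest fraction of the distribution of $\bar\theta$ varies continuously from $\alpha$ to $M$ as that fraction grows. So the pool exists, and its upper endpoint $t$ exceeds $\gamma$.

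Let $\psi$ equal $e$ above $t$. Below $t$, let it be the line through $(\gamma,\kappa)$ and $(t,e(t))$. Then $\psi$ is convex and $\psi\ge e$, so
$$\mathrm E[e(m)]\le\mathrm E[\psi(m)]\le\mathrm E[\psi(\bar\theta)].$$
Both inequalities are equalities under the stated policy.

In cases 2 and 3, the posterior mean $m$ is nondegenerate and at least $\gamma$. Strict convexity gives $\mathrm E[e(m)]>e(M)$. The statement for the truncated contest follows by applying Proposition 1 after each message. ∎

## References

Bergemann, D., T. Heumann, S. Morris, C. Sorokin, and E. Winter (2022). Optimal information disclosure in classic auctions. *American Economic Review: Insights* 4.

Che, Y.-K., and I. Gale (2000). Difference-form contests and the robustness of all-pay auctions. *Games and Economic Behavior* 30.

Dworczak, P., and G. Martini (2019). The simple economics of optimal persuasion. *Journal of Political Economy* 127.

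Ewerhart, C. (2017). Revenue ranking of optimally biased contests: The case of two players. *Economics Letters* 157.

Hwang, S.-H., and L. Rey-Bellet (2016). Strategic decompositions of normal form games: Zero-sum games and potential games. arXiv:1602.06648.

Kolotilin, A., T. Mylovanov, and A. Zapechelnyuk (2022). Censorship as optimal persuasion. *Theoretical Economics* 17.

Kuang, Z., H. Zhao, and J. Zheng (2019). Information design in simultaneous all-pay auction contests. Working paper.

Melo Ponce, A. (2020). The secret behind the tortoise and the hare: Information design in contests. Working paper.

Milgrom, P., and R. Weber (1985). Distributional strategies for games with incomplete information. *Mathematics of Operations Research* 10.

Moulin, H., and J.-P. Vial (1978). Strategically zero-sum games: The class of games whose completely mixed equilibria cannot be improved upon. *International Journal of Game Theory* 7.

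Serena, M. (2022). Harnessing beliefs to optimally disclose contestants' types. *Economic Theory* 74.

Sorokin, C., and A. Matros (2026). Suppression and empowerment in contests. arXiv:2605.26639.

Wasser, C. (2013). Incomplete information in rent-seeking contests. *Economic Theory* 53.

Zhang, J., and J. Zhou (2016). Information disclosure in contests: A Bayesian persuasion approach. *Economic Journal* 126.
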